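\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\LG}{{\cal L}}

\begin{document}

\begin{center}
{\large\bf Vortices of the Thermal Scalar and the\\[1mm]
High-Temperature Phases of Heterotic and Type II Strings}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
\begin{quote}
Using $N=2$ world-sheet supersymmetry, we determine the non-critical string
that is left when the thermal winding mode condenses with a holomorphic vortex
profile, at arbitrary temperature $T$. Its central charge and its moduli are
obtained in closed form, to all orders in world-sheet perturbation theory. In
the heterotic string, the unit vortex leads to the same supersymmetric 5-brane
throat throughout the Hagedorn interval, a result previously known only at the
self-dual temperature. All higher vortices are tachyonic. In type II strings,
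condensation raises the temperature by a fixed amount in $T^2$. As a
consequence, above the Hagedorn temperature $T_H$ every phase of this kind with
more than two dimensions is tachyonic. The stable phases, which are reached by
an off-shell flow, are two-dimensional strings with an ADE classification. The
phase with Coxeter number $h$ is stable up to
$T=T_H\,(h+2)/\sqrt{h(h-2)}$.
\end{quote}

\section{Introduction}

A string gas at temperature $T$ is described by a Euclidean circle of radius
$R=1/(2\pi T)$, around which space-time fermions are antiperiodic. The lightest
state of unit winding is a complex scalar of mass
\begin{equation}\label{mass0}
M^2=b^2-1\qquad(\alpha'=2),
\end{equation}
where $b$ is its momentum along the circle on the supersymmetric side of the
world-sheet. This thermal scalar becomes tachyonic at the Hagedorn temperature
$T_H$, where $b=1$ \cite{AW}.

Antoniadis, Derendinger and Kounnas \cite{ADK,K} derived from gauged $N=4$
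supergravity a potential for the heterotic and type II thermal scalars. It has
a heterotic minimum at the self-dual radius, with a linear dilaton and $N=2$
supersymmetry. They interpreted this minimum as a condensate of 5-branes and
proposed non-critical strings to describe it. Domain walls of the same
effective theory were studied in Ref.~\cite{BBDS}. In this approach a
two-derivative action is used at the string scale, and the non-critical string
is not derived from the hot critical one. The type II phase is left
undetermined.

On the world-sheet, a homogeneous winding condensate generates a mass gap
\cite{ALMSS}. Strings survive at the zeros of a tachyon, where they propagate
in fewer dimensions with a linear dilaton \cite{HS}. The closest earlier result
is that of Parra de Freitas \cite{PdF}, who applied this mechanism to the
heterotic winding tachyons and obtained the 5-brane throat of level two. That
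construction needs the tachyon vertex to be a free fermion. It therefore
applies at a single temperature, the self-dual one, and has no counterpart for
the type II thermal scalar.

In this paper we treat arbitrary temperatures, vortices of any order, and both
heterotic and type II strings. The idea is to pair the thermal circle with a
non-compact direction, so that the condensate becomes an $N=2$ superpotential.
The R-symmetry then fixes the new phase. An $N=2$ Liouville direction was used
to follow other tachyonic flows in Refs.~\cite{DGHM,Suy}, and our matching
argument is of the kind used in Refs.~\cite{HK,Kom}. The type II backgrounds
that we reach lie in known families of non-critical strings \cite{KS,Sei,IKS}.
What is new, to our knowledge, is the map from the hot critical string to these
families, Eqs.~(\ref{hetmap}), (\ref{wilson}) and (\ref{jump}), and the
resulting classification of stable phases.

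The derivation has the following status. We use the standard correspondence
between Landau--Ginzburg models and $N=2$ superconformal theories \cite{LG}.
The form of the new phase is derived to all orders in $b$, which is small at
$T\gg T_H$ in type II strings and near the self-dual temperature in the
heterotic string. When we apply the closed formulae up to $b=1$, we assume that
this form is not changed by effects non-perturbative in $b$. Stability always
means the absence of tree-level tachyons in the continuous spectrum.

\section{Thermal winding modes and their vortices}

A state of momentum $m$ and winding $n$ on the thermal circle $X$ has
\begin{equation}
p_{L,R}={nR\over2}\pm{m\over R}\,.
\end{equation}
The GSO projection is reversed for odd $n$ \cite{AW,ADK}. We denote by
$F_{L,R}$ the world-sheet fermion numbers, which vanish on the NS vacuum, and
by $V$ the vertex operator of the thermal scalar.

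$\bullet$ In the NS--NS sector of {\sl type II strings}, $m$ and $n$ are
integers and
\begin{equation}\label{gso}
F_L+n\ \ \hbox{and}\ \ F_R+n\ \ \hbox{are odd}.
\end{equation}
The thermal scalar has $(m,n)=(0,1)$, so that $p_L=p_R=b$ with
\begin{equation}
b={R\over2}={T_H\over T}\,.
\end{equation}

$\bullet$ In the {\sl heterotic string} we take the right-movers to be
supersymmetric. In the NS sector, $m\in\mathbb{Z}+n/2$ and $F_R+n$ is odd.
Setting $R=e^\eta$ and $(m,n)=a(\frac12,1)+u(-\frac12,1)$, with $a,u$ integers,
we have
\begin{equation}\label{hetp}
p_L=a\cosh\eta+u\sinh\eta,\qquad p_R=a\sinh\eta+u\cosh\eta .
\end{equation}
The thermal scalar has $(a,u)=(1,0)$ and $b=\sinh\eta$. Thermal duality allows
us to take $\eta\ge0$, and $0\le b<1$ covers the whole Hagedorn interval
$T_H<T<(1+\sqrt2)^2\,T_H$. At $\eta=0$ the circle is equivalent to two free
complex fermions, a left-moving one $\Lambda=V$ and a right-moving one $\chi$.
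Their fermion numbers are $a$ and $u$.

We let the condensate depend on $r$ complex flat coordinates $w_i$ through a
polynomial $P(w)$. In type II strings, $P$ is any quasi-homogeneous polynomial
with an isolated critical point at the origin,
\begin{equation}
P(\lambda^{q_i}w_i)=\lambda P(w),\qquad 0<q_i\le\tfrac12,\qquad
\sigma\equiv\sum_{i=1}^r q_i .
\end{equation}
We need the following facts \cite{LG}. The $(2,2)$ model with superpotential
$P$ flows to a compact unitary superconformal theory $\LG$, with
\begin{equation}
c=3\gamma,\qquad\gamma=r-2\sigma\ge0 .
\end{equation}
Its chiral ring is $\mathbb{C}[w]/(\partial P)$, and $w_i$ has R-charges
$q_L=q_R=q_i$. Local NS operators have integer $q_L-q_R$ and weights
$\Delta\ge|q_L|/2$, $\bar\Delta\ge|q_R|/2$. Chiral primaries have charges
between $0$ and $\gamma$. Finally, $\gamma<1$ if and only if $P$ is an ADE
singularity, and then $\gamma=1-2/h$, where $h$ is the Coxeter number.

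In the heterotic string the tachyon couples through $|P|^2$, so that an
isolated zero requires $r=1$. We take $P=w^\nu$, a vortex of order $\nu\ge1$.
At $\eta=0$ this gives the $(0,2)$ superpotential $\Lambda w^\nu$, which is the
$(2,2)$ model with superpotential $w^k/k$ written in $(0,2)$ superspace. The
above facts then apply with
\begin{equation}
k=\nu+1,\qquad\sigma={1\over k},\qquad\gamma={\nu-1\over\nu+1}\,.
\end{equation}
The charges $(q_L,q_R)$ are $(\frac1k,\frac1k)$ for $w$ and
$(-\frac\nu k,\frac1k)$ for $\Lambda$.

\section{The wall between the two phases}

As in Refs.~\cite{ADK,K}, we treat the thermal circle as a Scherk--Schwarz
compactification and allow a time coordinate $x^0$ among the other directions.
We choose one more flat coordinate $\rho$ and give hot flat space the null
dilaton
\begin{equation}
\Phi={Q\over2}\,(\rho-x^0).
\end{equation}
The central charges of $\rho$ and $x^0$ are $1+3Q^2$ and $1-3Q^2$, so the
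string is critical for every $Q$. There is room for $x^0$, $\rho$, $X$ and the
$w_i$ in ten dimensions if $r\le3$. The case $r=4$ is discussed in Section~5.

On each supersymmetric side, the fields $\rho$, $X$, $w_i$ and their fermions
realize an $N=2$ superconformal algebra with
\begin{equation}\label{Juv}
c=3r+3+3Q^2,\qquad J=F_w+F_Y+Q\,p .
\end{equation}
Here $p$ is the momentum along $X$, $F_w$ is the number of fermionic partners
of the $w_i$, and $F_Y$ that of the partner of $Y=\rho+iX$. The operator
$e^{\beta\rho}$ has weight $\beta(Q-\beta)/2$. Hence $e^{b\rho}V$ is chiral,
with weight $bQ/2$ and charge $bQ$. Multiplication by a holomorphic function of
$w$ changes neither. The superpotential
\begin{equation}\label{W}
W=\mu\,e^{b\rho}\,V\,P(w),\qquad Q={1\over b}\,,
\end{equation}
is therefore marginal at every temperature. In the heterotic case its left
weight is $\frac12\cosh^2\eta+\frac12(1-b^2)=1$, as required.

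As in $N=2$ Liouville theory, the F-term of (\ref{W}) is a screening operator.
It commutes with the algebra (\ref{Juv}), which is thus a symmetry of the
interacting theory, with the same central charge. The background is a wall,
with hot flat space at $\rho\to-\infty$. At $\rho\to+\infty$ strings can
propagate only along $w=0$, where the potential vanishes. We call this region
the throat. It is the condensed phase.

To find it, consider the theory on a flat world-sheet, where the dilaton drops
out. The coupling $\mu$ then has dimension one. The theory is
super-renormalizable and, since F-terms are not renormalized, it is finite at
each order in $b$. Its only scale is $\mu_{\rm eff}=|\mu|e^{b\rho}$. The
propagator of $b\rho$ is of order $b^2$, so that at leading order we have the
Landau--Ginzburg flow to $\LG$, together with free fields. Higher orders
generate the operators allowed by the symmetries. The irrelevant ones come with
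negative powers of $\mu_{\rm eff}$ and vanish exponentially in the throat. It
remains to list the others.

$\bullet$ In {\sl type II strings}, write $e^{b\rho}V=e^\Sigma$ and
$z_i=e^{q_i\Sigma}w_i$. The angle $\theta={\rm Im}\,\Sigma$ is T-dual to $X$,
and its winding number is $m$. In these variables
\begin{equation}\label{ident}
W=\mu P(z),\qquad(\Sigma,z_i)\sim(\Sigma+2\pi i,\,e^{2\pi iq_i}z_i).
\end{equation}
The superpotential does not depend on $\Sigma$ and is not renormalized. Twisted
F-terms could come only from sectors with $m\ne0$, and $m$ is conserved.
D-terms that contain a non-trivial operator of $\LG$ are irrelevant. Only the
K\"ahler potential of $\Sigma$ is left. Its metric is independent of $\theta$
by the shift symmetry at fixed $z$, whose charge we call $\epsilon$. It is
independent of $\mu_{\rm eff}$ by dimensional analysis, since a flat metric
does not run. The throat is thus the product of $\LG$ and a flat cylinder,
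identified as in (\ref{ident}). The momenta on the cylinder are
\begin{equation}\label{pII}
p'_{L,R}=\epsilon\,b'\pm{m\over2b'}\,,
\end{equation}
with a constant $b'$ to be determined. We call $R'=2b'$ the thermal radius of
the throat and $T'=1/(2\pi R')$ its temperature.

$\bullet$ In the {\sl heterotic string}, the leading-order throat consists of
$\LG$, $\rho$, $\chi$ and the partner of $Y$. The charges $u$ and
$\epsilon\equiv-q_L$ are conserved for all $b$, since $\epsilon$ acts on $w$
and $V$ by phases that leave $W$ invariant. A supersymmetric perturbation that
is not irrelevant comes from a right-moving chiral primary of spin $\frac12$
and charge at most one \cite{BMP}. If it is neutral, its factor in $\LG$ has
$q_L=0$. Then $q_R$ is an integer with $0\le q_R\le\gamma<1$, so $q_R=0$ and
the factor is purely left-moving. It can only be the identity or the left
$U(1)$ current $j_L$ of $\LG$. The possible perturbations are therefore the
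products of $\partial\rho$ or $j_L$ with $\bar\partial\rho$ or $\bar\chi\chi$.

Charge conjugation reverses $j_L$ and $\bar\chi\chi$ and fixes $\rho$. It
leaves a rescaling of $\rho$ and the operator $j_L\,\bar\chi\chi$. The latter
is exactly marginal and acts as a boost of the two $U(1)$ charges \cite{CS}.
Since $j_L$ has level $\gamma$, the right-moving momentum in the throat is
\begin{equation}\label{phet}
p_R'=u\cosh\eta'+{\epsilon\over\sqrt\gamma}\,\sinh\eta' ,
\end{equation}
with $\eta'$ to be determined. For $\nu=1$ the theory $\LG$ is trivial. There
is then no such operator, and $p_R'=u$.

In both cases the $N=2$ algebra (\ref{Juv}) must be realized by the fields of
the throat. If $Q'$ is the slope of the dilaton along the canonically
normalized coordinate $\rho'$, this realization has
\begin{equation}\label{Jir}
c=3\gamma+3+3Q'^2,\qquad J=q+F_Y+Q'p' .
\end{equation}
Equality of the central charges gives
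\begin{equation}\label{Q}
Q'^2=Q^2+2\sigma .
\end{equation}
The coordinate $x^0$ is free, so the dilaton in the throat is
$\Phi=(Q'\rho'-Qx^0)/2$. Its gradient is now space-like. A Lorentz boost brings
it to the static form
\begin{equation}\label{static}
\Phi={Q_*\over2}\,\phi,\qquad Q_*^2=2\sigma .
\end{equation}
The condensed phase is a non-critical string in $D=10-2r$ dimensions, counting
the thermal circle, with matter $\LG$ and central charge deficit
$\delta c=-6\sigma$.

An NS state whose compact part has right-moving weight $\bar\Delta$ gives a
continuum starting at
\begin{equation}\label{mass}
M^2=2\bar\Delta-1+{\sigma\over2}\,,
\end{equation}
where the last term is the usual shift $Q_*^2/4$. Ramond sectors have
$M^2\ge0$, because $G_0^2\ge0$ in the compact unitary theory. A phase is
therefore stable when (\ref{mass}) is non-negative for all physical NS states.

\section{The high-$T$ heterotic phase}

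The charges listed in Section~2 show that $q_R+\epsilon$ equals $0$ on $w$,
$-1$ on its partner and $1$ on $\Lambda$. Thus $F_w+a=q_R+\epsilon$. This is a
relation between quantized conserved charges, so it holds for all $b$. Using
(\ref{hetp}) and $Q=1/\sinh\eta$, the R-charge (\ref{Juv}) becomes
\begin{equation}
J=q_R+F_Y+\epsilon+u\coth\eta .
\end{equation}
Comparison with (\ref{Jir}) gives
\begin{equation}\label{match}
Q'p_R'=\epsilon+u\coth\eta .
\end{equation}
By (\ref{phet}), this means $Q'\sinh\eta'=\sqrt\gamma$ and
$Q'\cosh\eta'=\coth\eta$. The modulus of the throat is therefore
\begin{equation}\label{hetmap}
\tanh\eta'=\sqrt{\nu-1\over\nu+1}\;\tanh\eta .
\end{equation}
The same two equations give $Q'^2=\coth^2\eta-\gamma=Q^2+2/k$. This reproduces
(\ref{Q}), which was not used, and is a check of the matching. At $\eta=0$ no
dressing by $\rho$ is needed: the flow is exactly the Landau--Ginzburg flow and
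$\eta'=0$, in agreement with (\ref{hetmap}).

$\bullet$ {\sl Higher vortices are unstable.} For $\nu\ge2$, consider the
operator $\Lambda w^{\nu-2}$, which splits the zero of $P$. In $\LG$ it is
proportional to $G^-_{-1/2}w^{\nu-1}$, with $G^-$ the left supercurrent. It
does not vanish, because $w^{\nu-1}$ is a chiral primary of positive weight. It
has spin $\frac12$, survives the GSO projection, and is a right-moving chiral
primary of $\LG$, with $q_R=1-2/k$, $\epsilon=2/k$ and $u=0$. By (\ref{match}),
$2\bar\Delta=q_R+\epsilon^2/Q'^2$, and (\ref{mass}) gives
\begin{equation}\label{split}
M^2={1\over k}\left({4\over2+k/b^2}-{3\over2}\right).
\end{equation}
For $k\ge3$ and $b<1$ this is smaller than $-7/(10k)$. The mode is tachyonic
in the whole Hagedorn interval.

$\bullet$ {\sl The unit vortex is stable and independent of $T$.} For $\nu=1$,
all that remains of the plane $w$ and of the thermal circle are three free
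right-moving fermions: $\chi$, $\bar\chi$ and the partner $\psi^X$ of $X$.
Their supercurrent $\psi^X\bar\chi\chi$ is that of the supersymmetric $SU(2)$
model at level two. The temperature enters only through $Q$ and $Q'$, and it
disappears after the boost (\ref{static}). The phase is
\begin{equation}\label{chs}
\mathbb{R}^{1,5}\times\mathbb{R}_\phi\times SU(2)_2,\qquad Q_*=1,
\end{equation}
with the gauge lattice unchanged. Five of the flat directions may be
compactified on a torus, as in the five-dimensional $N=4$ string.

Since $F_w+a=0$ in the throat, the thermal projection on $F_R+n$ becomes the
ordinary GSO projection on the ten remaining right-moving fermions, with $\chi$
included. All NS states then have $M^2\ge\frac14$. The one-loop amplitude
contains the factor $\bar\vartheta_3^4-\bar\vartheta_4^4-\bar\vartheta_2^4$ and
vanishes. The background (\ref{chs}) is the 5-brane throat \cite{CHS}, which
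preserves eight supercharges. The endpoint found in Ref.~\cite{PdF} at $\eta=0$
is thus reached from every temperature in the Hagedorn interval.

$\bullet$ {\sl Wilson lines and torus moduli} can be included. The NS charges
form an odd self-dual lattice $\Gamma$. A tachyon is a vector $v$ with
$v_L^2-v_R^2=1$ and $b=|v_R|<1$. Since $v$ has unit norm,
$\Gamma=\mathbb{Z}v\oplus v^\perp$. Take the right-moving part of $X$ along
$v_R$, and $\nu=1$. The argument of Section~3 shows that the throat contains
the lattice theory of $v^\perp$, at some point of its moduli space.

For $p\in v^\perp$, equality of the R-charges gives $Q'p'_X=Qp_X$, that is
$p'_X=p_X/\sqrt{1+b^2}$. The other right-moving components are unchanged,
because their currents commute with $W$. Hence
\begin{equation}\label{wilson}
p_R'^{\,2}=p_R^2-{(p_R\cdot v_R)^2\over1+v_R^2}\,,\qquad p\in v^\perp ,
\end{equation}
which fixes all the moduli of the new phase. A tachyon of this phase has
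$\bar\Delta<\frac12$ and $\Delta=\bar\Delta+\frac12<1$, so it carries no
oscillators. By (\ref{mass}), the phase is stable if and only if
$p_R'^{\,2}\ge\frac34$ for every unit-norm vector of $v^\perp$. The case
treated in Ref.~\cite{PdF} is $v_R=0$.

\section{The high-$T$ type II phases}

The chiral operator $e^\Sigma$ has R-charge one. In the throat it has
$\epsilon=1$, $m=0$ and $q=0$, so that (\ref{pII}) and (\ref{Jir}) give
$b'Q'=1$. With $bQ=1$ and (\ref{Q}) we find $b'^{-2}=b^{-2}+2\sigma$, or
\begin{equation}\label{jump}
T'^{\,2}=T^2+2\sigma\,T_H^2 .
\end{equation}
Condensation raises the temperature by an amount fixed by the central charge
deficit.

This can be checked directly for quadratic $P$, where $2\sigma=r$. The
tree-level Lagrangian of $\theta$ is $(\partial\theta)^2/(8\pi b^2)$. Each
$w_i$ has a Dirac partner whose mass has the phase $\theta$. After
bosonization, with Lagrangian $(\partial\varphi)^2/8\pi$, the mass term pins
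$\varphi$ to $\theta$. Each of the $r$ fermions therefore adds
$(\partial\theta)^2/8\pi$, in agreement with (\ref{jump}).

The GSO projection can also be carried through the wall. In flat space
$Qp_{L,R}=n\pm mQ^2/2$. Thus $F_w+F_Y+n=J_{L,R}\mp mQ^2/2$ on each side, and
this is a combination of conserved charges. In the throat
$Q'p'_{L,R}=\epsilon\pm mQ'^2/2$. Using (\ref{Jir}) and (\ref{Q}), the
condition (\ref{gso}) becomes
\begin{equation}\label{gso2}
q_L+F'_L+\epsilon+\sigma m\ \ \hbox{and}\ \ q_R+F'_R+\epsilon-\sigma m
\ \ \hbox{are odd},
\end{equation}
where $F'$ counts all fermions outside $\LG$. At $T'^2=2\sigma T_H^2$ this is
the projection on odd R-charge that defines the supersymmetric non-critical
strings \cite{KS}. Our phases are their radius deformations \cite{IKS}, and
(\ref{jump}) selects the radius.

The thermal scalar of the throat, $e^{i\theta}$, satisfies (\ref{gso2}). Its
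mass is
\begin{equation}\label{mth}
M^2=b'^2-1+{\sigma\over2}\,.
\end{equation}
For $\sigma<2$, by (\ref{jump}), this is non-negative if and only if
\begin{equation}\label{bound}
{T^2\over T_H^2}\le{2(1-\sigma)^2\over2-\sigma}
=1+{\sigma(2\sigma-3)\over2-\sigma}\,.
\end{equation}
Stability at some $T>T_H$ therefore requires $\sigma>\frac32$.

$\bullet$ {\sl No phase with $D>2$ is stable above $T_H$.} Indeed,
$\sigma\le r/2\le\frac32$ for $r\le3$. This holds for every $P$ and for any
compactification of the spectator directions. It applies in particular to the
IIA and IIB strings on $K_3\times S^1$ of Refs.~\cite{ADK,K}, where $r=1$. The
threshold is sharp, since for quadratic $P$ with $r=3$ the mass (\ref{mth})
vanishes exactly at $T=T_H$. For quadratic $P$ with $r=1,2,3$, (\ref{mth})
gives $b'^{-2}\le\frac43,\,2,\,4$, in agreement with the stability limits found
in Ref.~\cite{IKS}.

$\bullet$ {\sl The stable phases with $D=2$ are of ADE type.} For $r=4$ the
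condition $\sigma>\frac32$ reads $\gamma<1$. Thus $P$ is an ADE singularity in
four variables, and $\sigma=\frac32+\frac1h$.

We now show that (\ref{mth}) is then the only condition. For $T>T_H$,
(\ref{jump}) gives $b'^2<\frac14$. By (\ref{mass}), a tachyon must have
$\Delta=\bar\Delta<\frac18$, so it carries no free oscillators. It cannot have
$m\ne0$, since (\ref{pII}) would give
\begin{equation}
\Delta+\bar\Delta\ge\epsilon^2b'^2+{m^2\over4b'^2}>1 .
\end{equation}
For $m=0$, $q_R+\epsilon$ is odd by (\ref{gso2}), and unitarity of $\LG$ gives
$2\bar\Delta\ge|q_R|+b'^2\epsilon^2$. If $|\epsilon|\ge1$, this is at least
$b'^2$. If $|\epsilon|<1$, then $|q_R|\ge1-|\epsilon|$ and
\begin{equation}
2\bar\Delta-b'^2\ge(1-|\epsilon|)\left[1-b'^2(1+|\epsilon|)\right]>0 .
\end{equation}
No candidate is lighter than the thermal scalar. Inserting
$\sigma=\frac32+\frac1h$ in (\ref{bound}), we conclude that for $T>T_H$ the
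phase is stable if and only if
\begin{equation}\label{ade}
T\le{h+2\over\sqrt{h(h-2)}}\;T_H .
\end{equation}
This interval is non-empty for every $h$. For $A_1$, where $h=2$ and
$\sigma=2$, (\ref{mth}) is always positive and there is no upper limit.

The status of the wall is different for $r=4$. The fields $\rho$, $X$ and $w_i$
fill all ten dimensions, and no coordinate $x^0$ is left to cancel the central
charge $3Q^2$. The theory (\ref{W}) is then an $N=2$ dressed renormalization
group flow, as in Refs.~\cite{DGHM,Suy}, and not a solution of the critical
string. Its two ends become string backgrounds when their slopes are set to $0$
and $Q_*$. For $r=4$, Eqs.~(\ref{jump}) and (\ref{ade}) refer to this flow. We
have not found an on-shell interpolation in this case.

The same phases can also be reached without any dressing. Start from flat
coordinates $(\theta,z_i)$ with the identification (\ref{ident}). This is a
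critical background, T-dual to a thermal circle threaded by a tube of $H$-flux.
The superpotential $P(z)$ then acts on a factor that is decoupled before the
identification. The flow ends on the compact part of our throat, with the
radius unchanged, and no expansion in $b$ is involved.

\section{The high-$T$ non-critical strings}

Among the holomorphic vortex condensates of hot flat space, the stable phases
in the tachyonic range $b<1$ are the following:
\begin{enumerate}
\item The {\sl heterotic} phase (\ref{chs}), with $\delta c=-3$, in the whole
Hagedorn interval.
\item The {\sl type II ADE} phases with $h\ge3$, with $D=2$ and
$\delta c=-9-6/h$, up to the temperature (\ref{ade}).
\item The {\sl type II $A_1$} phase, with $D=2$ and $\delta c=-12$, at all
$T>T_H$.
\end{enumerate}

$\bullet$ The heterotic phase has several properties predicted in
Refs.~\cite{ADK,K}. What remains of the thermal circle sits at the fermionic
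point, whatever the initial temperature. Half of the supersymmetry is restored.
The dilaton has $(\nabla\Phi)^2=1/(2\alpha')$, and the squared boson masses are
shifted by the same amount. There are two differences. First, the two
directions transverse to the vortex disappear. Second, the standard relation
$\delta c=-6\alpha'(\nabla\Phi)^2$ gives
$\delta\hat c=\frac23\delta c=-2$ for this slope, instead of the value $-4$
quoted there. Since $\delta c=-6/(\nu+1)$, no vortex of a single thermal scalar
gives $\delta\hat c=-4$. That value arises when two complex tachyons condense
\cite{PdF}.

$\bullet$ For $r=1$ every throat is a marginal deformation of a 5-brane throat.
To see this, follow the family of throats to the point $Q=0$. In type II
strings with $P=w^k$ one has there $b'^2=k/2$, and the quotient (\ref{ident})
is the supersymmetric $SU(2)_k$ model \cite{IKS}. In the heterotic string with
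$\nu\ge2$, the operator $G^-\bar\chi$ has spin one, $\epsilon=1$ and $u=-1$. By
(\ref{match}), it has $p'_R=0$ when $\coth\eta=1$. It is then a left-moving
current, with $p_L'^{\,2}=1/\gamma-1=2/(k-2)$. With its conjugate and the
$U(1)$ current it generates $SU(2)_{k-2}$, which accounts for the whole left
central charge $3\gamma$. The condensation of 5-branes proposed in
Refs.~\cite{ADK,K} is thus realized by the vortices of the thermal scalar, and
the order of the vortex fixes the level.

$\bullet$ In the $A_1$ phase, $\LG$ is trivial and $\sigma m$ is even. The
projection (\ref{gso2}) reduces to the thermal one (\ref{gso}), with
$\epsilon$ in place of $n$. This phase is a two-dimensional type II string on a
thermal circle, whose torus amplitude per unit length is proportional to
$1/R'-R'/2$ \cite{Sei}. By (\ref{jump}), its one-loop free energy grows as
$T^2$. It is the only type II phase of our list that survives as $T\to\infty$.
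Atick and Witten \cite{AW} argued that strings at $T\gg T_H$ have the $T^2$ law
of a two-dimensional field theory. Their estimate concerns the free energy of
the full ten-dimensional volume, so the agreement is limited to the power of
$T$.

We have not treated non-holomorphic profiles or the strongly coupled end of the
throats, and we have not compared the free energies of different phases. At
strong coupling the dual winding modes of Refs.~\cite{ADK,K} should become
light, and it would be interesting to know whether their condensation
terminates the heterotic throat.

\end{document}
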